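\documentclass[a4paper,12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corl}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lap}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{center}
\textbf{\Large Total Conformal Rigidity without Duality}\\[1ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Assump\c{c}\~ao, Coutinho and Godsil proved, by semidefinite programming
duality, that a graph is totally conformally rigid if and only if it is
edge-rigid. We give a short proof from the spectral theorem. One implication is
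a single chain of inequalities. For the other, summation by parts shows that the
uniform weights minimize the trace of each power of the weighted Laplacian, and
we read off the linear term of this polynomial. We also prove the other
characterizations in their seven-way equivalence. In particular, one induction
covers both the $1$-walk-regular and the $1$-walk-biregular case.
\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, $G=(V,E)$ is a connected simple graph with $n\ge2$ vertices,
adjacency matrix $A$ and diagonal matrix of degrees $D$. The degree of $a$ is
$d_a$. Orient the edges arbitrarily, and for an edge $e=ab$ let $z_e\in\R^V$ have
entry $1$ at $a$, entry $-1$ at $b$, and zeros elsewhere. For $w\in\R^E$ and a
real $V\times V$ matrix $X$, put
\[
  \Lap(w):=\sum_{e\in E}w_ez_ez_e^T,
  \qquad
  \Lap^*(X):=(z_e^TXz_e)_{e\in E}.
\]
These maps do not depend on the orientation, and they satisfy
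\begin{equation}\label{eq:adjoint}
  \tr\bigl(X\Lap(w)\bigr)=w^T\Lap^*(X).
\end{equation}
The ordinary Laplacian is $L:=\Lap(\one)=D-A$, where $\one$ is the all-ones
vector. The admissible weights form the simplex
\[
  \Delta_E:=\{w\in\R^E : w\ge0,\ \one^Tw=|E|\}.
\]
For $w\in\Delta_E$, the matrix $\Lap(w)$ is positive semidefinite and singular,
and has trace $2|E|$. We list its eigenvalues in \emph{decreasing} order,
$\mu_1(w)\ge\dots\ge\mu_n(w)=0$, and for $1\le k\le n-1$ we set
\[
  S_k(w):=\mu_1(w)+\dots+\mu_k(w),
  \qquad
  s_k(w):=\mu_{n-k}(w)+\dots+\mu_{n-1}(w).
\]

Steinerberger and Thomas~\cite{ST} called $G$ \emph{conformally rigid} when
$\one$ minimizes $S_1$ and maximizes $s_1$ on $\Delta_E$. Gouveia, Steinerberger
and Thomas~\cite{GST} showed that $1$-walk-regular graphs have this property.
Assump\c{c}\~ao, Coutinho and Godsil~\cite{ACG} then asked for the same at every
$k$.

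\begin{defin}
The graph $G$ is \emph{totally conformally rigid} if, for each $1\le k\le n-1$,
the vector $\one$ minimizes $S_k$ and maximizes $s_k$ on $\Delta_E$.
\end{defin}

With $S_0:=0$ we have $s_k=2|E|-S_{n-1-k}$ on $\Delta_E$, so the definition
amounts to
\begin{equation}\label{eq:tcr}
  S_k(w)\ge S_k(\one)\qquad\text{for all $w\in\Delta_E$ and $1\le k\le n-1$.}
\end{equation}

The main theorem of~\cite{ACG} says that this holds exactly when $G$ is
\emph{edge-rigid}, that is, when all edges have equal length in the canonical
embedding on each Laplacian eigenspace. The proof there writes $\min_wS_k(w)$ as
a semidefinite program. It uses strong duality, complementary slackness, and the
uniqueness of the optimal matrix when $k$ lies at a gap in the spectrum of $L$.
A further argument handles the other values of $k$. One could replace duality by
the subdifferential formula for $S_k$ of Overton and Womersley~\cite{OW}, in the
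way that Niu~\cite{Niu} uses subdifferentials for $k=1$. That moves the work into
the cited formula. Our proof needs neither tool. The only function it
differentiates is a polynomial in one variable, and repeated eigenvalues need no
special treatment.

The ingredients are classical. Comparing eigenvalues with a threshold, and
summing by parts, are the two standard devices behind the majorization inequality
of Hardy, Littlewood, P\'olya and Karamata (see~\cite{MOA}). The last step
of~\eqref{eq:chain} below is the usual argument for Ky Fan's maximum
principle~\cite{Fan}. Testing a weighting by a first-order perturbation is
standard in optimal design~\cite{KW}. There the analogue of~\eqref{eq:tcr} is
called Schur optimality, and Harman~\cite{Har} gave a necessary and sufficient
condition for it; we have not compared his argument with ours. Majorization also
appears in~\cite[Section~8]{ACG}, but only to draw consequences from total
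conformal rigidity. None of these results is assumed below.

The characterizations we prove are all due to~\cite{ACG}. The proofs are arranged
as follows.
\begin{itemize}
\item Section~\ref{sec:rigid} restates edge-rigidity in terms of powers of $L$,
and Section~\ref{sec:cospectral} deduces the characterization by cospectral
edges.
\item Section~\ref{sec:main} contains the new proof of the main theorem. It
depends only on \eqref{eq:adjoint}, \eqref{eq:tcr} and Lemma~\ref{lem:powers}.
\item Sections~\ref{sec:line} and~\ref{sec:walks} treat signed line graphs and
walk-regularity. A single induction replaces the separate regular and biregular
arguments of~\cite[Section~6]{ACG}.
\item Section~\ref{sec:gauges} obtains the gauge identity by rescaling, without
the minimax theorem.
\end{itemize}

\section{Edge-rigidity and Laplacian powers}\label{sec:rigid}

Write $L=\sum_\theta\theta P_\theta$, where $\theta$ runs over the distinct
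eigenvalues and $P_\theta$ is the orthogonal projector onto the
$\theta$-eigenspace. The canonical embedding on this eigenspace sends a vertex to
the corresponding column of $P_\theta$, up to isometry. The edge $e$ then has
squared length $\|P_\theta z_e\|^2=\Lap^*(P_\theta)_e$.

\begin{defin}
The graph $G$ is \emph{edge-rigid} if $\Lap^*(P_\theta)$ is a positive multiple
of $\one$ for each eigenvalue $\theta>0$.
\end{defin}

The following reformulation is~\cite[Theorem~5.1]{ACG}.

\begin{lemma}\label{lem:powers}
These conditions are equivalent:
\begin{enumerate}[(1)]
\item $G$ is edge-rigid;
\item $\Lap^*(P_\theta)$ is a constant vector for every eigenvalue $\theta$;
\item $\Lap^*(L^\ell)$ is a constant vector for every integer $\ell\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The entries of $\Lap^*(P_\theta)$ are nonnegative, and by~\eqref{eq:adjoint} they
add up to $\theta\tr P_\theta$. So this vector is zero if $\theta=0$ and nonzero
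otherwise, whence (1) and (2) are equivalent. By polynomial interpolation, the
projectors $P_\theta$ and the powers $L^\ell$ span the same space. As $\Lap^*$ is
linear, (2) and (3) are equivalent.
\end{proof}

\section{Cospectral edges}\label{sec:cospectral}

Edges $e$ and $f$ are \emph{Laplacian-cospectral} if the Laplacians
$L-z_ez_e^T$ and $L-z_fz_f^T$ of $G-e$ and $G-f$ have equal characteristic
polynomials. As in~\cite{ACG}, we use the identity $\det(I+uv^T)=1+v^Tu$.

\begin{theorem}\label{thm:cospectral}
The graph $G$ is edge-rigid if and only if any two of its edges are
Laplacian-cospectral.
\end{theorem}
\begin{proof}
For $x>\mu_1(\one)$,
\[
  \frac{\det(xI-L+z_ez_e^T)}{\det(xI-L)}
  =1+z_e^T(xI-L)^{-1}z_e
  =1+\sum_{\ell\ge0}\frac{\Lap^*(L^\ell)_e}{x^{\ell+1}}.
\]
The left side is independent of $e$ exactly when every coefficient on the right
is. Now apply Lemma~\ref{lem:powers}.
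\end{proof}

\section{Traces and total conformal rigidity}\label{sec:main}

We come to the main theorem, which is~\cite[Theorem~4.3]{ACG}.

\begin{theorem}\label{thm:main}
Total conformal rigidity and edge-rigidity are equivalent.
\end{theorem}
\begin{proof}
For $w\in\Delta_E$, abbreviate $\mu_i:=\mu_i(w)$ and $\lambda_i:=\mu_i(\one)$.

\medskip
\emph{Suppose that $G$ is edge-rigid.} Fix $w$ and $k$, and put $y:=\mu_k$ and
$P:=\sum_{\theta>y}P_\theta$. The vector $\Lap^*(P)$ is constant, so
$\tr(PL)=\tr(P\Lap(w))$ by~\eqref{eq:adjoint}. If $u_1,\dots,u_n$ are orthonormal
eigenvectors of $\Lap(w)$ for $\mu_1,\dots,\mu_n$, then
\begin{equation}\label{eq:chain}
\begin{split}
  \sum_{i\le k}(\lambda_i-y)
  &\le\tr\bigl(P(L-yI)\bigr)
   =\tr\bigl(P(\Lap(w)-yI)\bigr)\\
  &=\sum_{i=1}^n(\mu_i-y)\|Pu_i\|^2
   \le\sum_{i\le k}(\mu_i-y).
\end{split}
\end{equation}
The first inequality holds because $\tr(P(L-yI))$ is the sum of all the positive
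numbers among the $\lambda_i-y$. The last holds because $\|Pu_i\|\le1$, while
$\mu_i-y$ is nonnegative for $i\le k$ and nonpositive for $i>k$. Adding $ky$ to
both ends gives~\eqref{eq:tcr}.

\medskip
\emph{Suppose that \eqref{eq:tcr} holds.} Fix $\ell\ge0$ and $w\in\Delta_E$, and
put $c_i:=\sum_{j=0}^{\ell}\mu_i^j\lambda_i^{\ell-j}$, with $0^0=1$. Both lists
of eigenvalues are nonnegative and nonincreasing, so $c_1\ge\dots\ge c_n$. The
two lists have the same sum, so summation by parts gives
\begin{equation}\label{eq:abel}
\begin{split}
  \tr\bigl(\Lap(w)^{\ell+1}\bigr)-\tr\bigl(L^{\ell+1}\bigr)
  &=\sum_{i=1}^nc_i(\mu_i-\lambda_i)\\
  &=\sum_{k=1}^{n-1}(c_k-c_{k+1})\bigl(S_k(w)-S_k(\one)\bigr)\ \ge\ 0.
\end{split}
\end{equation}
Now take distinct edges $e$ and $f$. For $|t|\le1$, give them weights $1+t$ and
$1-t$, and give all other edges weight $1$. This $w$ lies in $\Delta_E$, and
$\Lap(w)=L+tH$ with $H:=z_ez_e^T-z_fz_f^T$. By~\eqref{eq:abel}, the polynomial
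$\tr\bigl((L+tH)^{\ell+1}\bigr)$ has a local minimum at $t=0$. Hence its linear
coefficient
\[
  (\ell+1)\tr(L^\ell H)=(\ell+1)\bigl(\Lap^*(L^\ell)_e-\Lap^*(L^\ell)_f\bigr)
\]
is zero. So every $\Lap^*(L^\ell)$ is constant, and $G$ is edge-rigid by
Lemma~\ref{lem:powers}.
\end{proof}

\section{Signed line graphs}\label{sec:line}

Let $B$ be the matrix with columns $z_e$. Then $L=BB^T$ and $B^TB=2I+A_\sigma$,
where $A_\sigma$ is the adjacency matrix of the \emph{signed line graph} of the
chosen orientation. This signed graph is \emph{walk-regular} if all powers of
$A_\sigma$ have constant diagonal. We include the argument of~\cite{ACG} for
completeness.

\begin{corl}\label{cor:line}
Whichever orientation is chosen, $G$ is edge-rigid if and only if its signed line
graph is walk-regular.
\end{corl}
\begin{proof}
The vector $\Lap^*(L^\ell)$ is the diagonal of
$B^TL^\ell B=(2I+A_\sigma)^{\ell+1}$. These matrices, together with $I$, span the
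same space as the powers of $A_\sigma$. Apply Lemma~\ref{lem:powers}.
\end{proof}

\section{Regular and biregular graphs}\label{sec:walks}

Say that a symmetric matrix $M$ is \emph{constant on edges} if $M_{ab}$ takes the
same value for all $ab\in E$.

\begin{defin}
Suppose that $A^\ell$ is constant on edges for every $\ell\ge0$. Then $G$ is
\emph{$1$-walk-regular} if each $A^\ell$ has constant diagonal. It is
\emph{$1$-walk-biregular} if it is bipartite and the diagonal of each $A^\ell$ is
constant on each colour class.
\end{defin}

The next lemma passes from powers of $L$ to powers of $A$, one exponent at a
time.

\begin{lemma}\label{lem:step}
Let $\ell\ge0$. Assume that $d_a+d_b=s$ for all $ab\in E$, and that $A^j$ is
constant on edges for all $j<\ell$. Then $(A^\ell)_{aa}$ depends only on $d_a$.
Moreover, $\Lap^*(L^\ell)$ is constant if and only if $A^\ell$ is constant on
edges.
\end{lemma}
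\begin{proof}
For $j<\ell$, let $\beta_j$ be the value of $A^j$ on edges. Then
$(A^{j+1})_{aa}=d_a\beta_j$, so the $a$-th diagonal entry of each of
$I,A,\dots,A^\ell$ depends only on $d_a$.

The degree condition says that $AD=(sI-D)A$. Expanding $(D-A)^\ell$ and moving
every $D$ to the left, we get
\[
  L^\ell=(-A)^\ell+N,\qquad N=\sum_{j<\ell}p_j(D)A^j,
\]
for some polynomials $p_j$. For $ab\in E$, both $N_{aa}$ and $N_{ab}$ therefore
depend only on $d_a$. Since $z_{ab}^TNz_{ab}=(N_{aa}-N_{ab})+(N_{bb}-N_{ba})$,
there is a function $g$ such that
\[
  \Lap^*(L^\ell)_{ab}=g(d_a)+g(d_b)-2(-1)^\ell(A^\ell)_{ab}
  \qquad(ab\in E).
\]
Edges with a common vertex have the same pair $\{d_a,d_b\}=\{d_a,s-d_a\}$. By
connectivity all edges do, so $g(d_a)+g(d_b)$ is constant.
\end{proof}

\begin{theorem}\label{thm:walks}
The edge-rigid graphs are exactly the $1$-walk-regular graphs together with the
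$1$-walk-biregular graphs.
\end{theorem}
\begin{proof}
Let $G$ be edge-rigid. Then $\Lap^*(L)_{ab}=d_a+d_b+2$ is constant, so degrees
alternate between two values along every walk. Thus $G$ is regular, or it is
bipartite with its two degree classes as colour classes. By
Lemmas~\ref{lem:powers} and~\ref{lem:step} and induction on $\ell$, each $A^\ell$
is constant on edges and $(A^\ell)_{aa}$ depends only on $d_a$. So $G$ is
$1$-walk-regular in the first case and $1$-walk-biregular in the second.

Conversely, let $G$ have either property. Since $d_a=(A^2)_{aa}$, the sum
$d_a+d_b$ is the same for all edges $ab$. Lemma~\ref{lem:step} then shows that
every $\Lap^*(L^\ell)$ is constant.
\end{proof}

\section{The dual gauge}\label{sec:gauges}

Regard $S_k$ as a function on all nonnegative weight vectors. It is continuous,
positively homogeneous, and positive away from $0$. Its \emph{dual gauge} is
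\[
  S_k^\circ(v):=\max\{v^Tw : w\ge0,\ S_k(w)\le1\}\qquad(v\ge0).
\]

\begin{theorem}\label{thm:gauge}
The vector $\one$ minimizes $S_k$ on $\Delta_E$ if and only if
$S_k(\one)S_k^\circ(\one)=|E|$.
\end{theorem}
\begin{proof}
Write $w\ge0$ as $tu$ with $t\ge0$ and $u\in\Delta_E$. Then $\one^Tw=t|E|$, and
the constraint $S_k(w)\le1$ reads $t\le1/S_k(u)$. Hence
$S_k^\circ(\one)=|E|/\min_{u\in\Delta_E}S_k(u)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Lemma~\ref{lem:powers}, Corollary~\ref{cor:line} and
Theorems~\ref{thm:cospectral}, \ref{thm:main}, \ref{thm:walks}
and~\ref{thm:gauge}, together with~\eqref{eq:tcr}, give the full list
of~\cite[Corollary~9.1]{ACG}.

\begin{corl}
For a connected graph $G$ with at least one edge, each of these statements
implies all the others:
\begin{enumerate}[(a)]
\item any two edges are Laplacian-cospectral;
\item $G$ is edge-rigid;
\item $G$ is totally conformally rigid;
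\item $\Lap^*(P_\theta)$ is constant for each eigenvalue $\theta$ of $L$;
\item every orientation of $G$ has a walk-regular signed line graph;
\item $G$ is $1$-walk-regular or $1$-walk-biregular;
\item $S_k(\one)S_k^\circ(\one)=|E|$ for $1\le k\le n-1$.
\hfill$\blacksquare$
\end{enumerate}
\end{corl}

The proof of Theorem~\ref{thm:main} shows a little more than was stated. Its
second half uses~\eqref{eq:tcr} only for arbitrarily small transfers of weight
between two edges, while its first half never uses $w\ge0$. So if no small
transfer of this kind lowers any $S_k$, then no real weighting of total $|E|$
lowers the sum of the $k$ largest eigenvalues for any $k$, even when negative
weights are allowed.

\end{document}
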